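# Spin-resolved density of states in 2d CFTs with non-invertible symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a 2d CFT with a fusion category symmetry, the sector labeled by an anyon $\mu$ of the Drinfeld center has high-temperature weight proportional to $\dim\mu$. We determine where in the $(h,\bar h)$ plane this law describes the actual number of states. At large twist it holds in every theory, at each spin separately and uniformly in the spin, with the optimal window and the optimal error. At bounded twist it can fail: it holds for $\mu$ exactly when $\mu$ braids trivially with every sector containing a holomorphic operator. For $c>1$, we also prove the law for Virasoro primaries in shrinking windows, for all $h=o(\bar h)$, assuming a twist gap only for neutral local operators.

## 1 Introduction and summary

**Backgrounds:** Cardy's formula [1] gives the growth of the spectrum of a unitary 2d CFT. Pal and Sun [2] resolved it into representations of a finite group. Lin, Okada, Seifnashri and Tachikawa [3] then treated an arbitrary unitary fusion category $\mathcal C$. They decomposed the Hilbert space twisted by a simple line $a$ as

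$$\mathcal H_a=\bigoplus_{\mu}W_a^\mu\otimes\mathcal V_\mu,\qquad \dim W_a^\mu=\langle\mu,a\rangle ,\tag{1.1}$$

where $\mu$ runs over the simple objects of the Drinfeld center $\mathcal Z(\mathcal C)$. They showed that the thermal trace over the $\mu$-th summand is asymptotically proportional to $\langle\mu,a\rangle d_\mu$, with $d_\mu=\dim\mu$. We call this the *dimension law*.

A thermal trace averages over a wide range of energies and spins, and is dominated by states with $h\simeq\bar h$. Here we count the states of one spin in one short interval, anywhere in the high-energy spectrum.

**Notation:** Let $N_\mu(J;I)$ be the number of states of $\mathcal V_\mu$ with spin $J=\bar h-h$ and with $h\in I$. The corresponding number in $\mathcal H_a$ is $\langle\mu,a\rangle N_\mu(J;I)$. The spin always lies in the class modulo $\mathbb Z$ allowed for $\mu$. We take $J\ge0$, so that the twist is $2h$; negative spins follow by exchanging left and right. We write

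$$D=\sum_a d_a^2,\qquad \kappa=\frac c{24},\qquad A=\frac{c-1}{24},\qquad \rho(h)=\Big(\frac{\kappa}{4h^3}\Big)^{1/4}e^{4\pi\sqrt{\kappa h}} .$$

A state is *holomorphic* if $\bar h=0$, and $f_\nu(y)$ is the trace of $e^{-2\pi y(L_0-\kappa)}$ over the holomorphic states of $\mathcal V_\nu$. The space $\mathcal V_1$ consists of the neutral local operators. We say that there are *no neutral currents* if the vacuum is the only Virasoro primary of $\mathcal V_1$ with $h\bar h=0$.

For $c>1$ we also use the Virasoro vacuum density. It vanishes for $h\le A$, and otherwise equals

$$\rho_0(h)=\sqrt{\frac2{h-A}}\Big[\cosh4\pi\sqrt{A(h-A)}-\cosh4\pi\sqrt{(A-1)(h-A)}\Big].$$

**Main results:** We work in the framework of [3], with a unique vacuum and a faithful symmetry. The precise assumptions are listed in Sec. 2.1.

> **Result 1 (large twist).** As $h\to\infty$, uniformly in $J\ge0$,
> $$N_\mu\big(J;[h,h+1)\big)=\frac{d_\mu}{D}\,\rho(h)\rho(h+J)\big(1+O(h^{-1/2})\big).\tag{1.2}$$
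> In general, neither the window nor the error term can be made smaller.

No twist gap is assumed, and the ratio $J/h$ is unrestricted. At bounded twist the situation is different.

> **Result 2 (bounded twist).** There are positive measures $m_\mu$ on $\mathbb R$, supported in $[0,\infty)$, such that $N_\mu(J;I)/\rho(J)\to m_\mu(I)$ as $J\to\infty$, for every bounded interval $I$ whose endpoints are not atoms. They are determined by
> $$Y_\mu(y):=\int e^{-2\pi y(h-\kappa)}dm_\mu(h)=\sum_\nu\overline{S_{\mu\nu}}\,f_\nu(1/y).\tag{1.3}$$
> Let $B=\{\nu: f_\nu\ne0\}$, and let $B'$ be the set of anyons that braid trivially with all of $B$.
>
> (a) The dimension law $m_\mu=d_\mu m_1$ holds if and only if $\mu\in B'$. Otherwise $m_\mu(I)<d_\mu m_1(I)$ for some unit interval $I$. Moreover, $m_\lambda/d_\lambda=m_\mu/d_\mu$ whenever $\lambda\subset\mu\otimes\beta$ with $\beta\in B'$.
>
> (b) The law holds for all $\mu$ occurring in $\mathcal H_1$ if and only if no $\mathcal H_a$ with $a\neq1$ contains a holomorphic state. It holds for all $\mu$ if and only if $B=\{1\}$.
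>
> (c) Suppose $c>1$ and there are no neutral currents. Then, as $h+J\to\infty$, uniformly in $h\ge A$ and $J\ge0$,
> $$N_\mu\big(J;[h,h+1)\big)\sim\frac{d_\mu}{D}\,M(h)\,\rho(h+J),\qquad M(h)=\sum_{n\ge0}p(n)\int_h^{h+1}\rho_0(t-n)\,dt,\tag{1.4}$$
> where $p(n)$ is the number of partitions of $n$.

Part (b) distinguishes invertible from non-invertible symmetries. A local current charged under a finite group does not spoil the law for local operators. A local current that the tube algebra maps into a twisted sector always does.

For the last result, let $P_\mu(J;I)$ count Virasoro primaries only.

> **Result 3 (primaries).** Suppose $c>1$ and there are no neutral currents. Fix $h_*>A$. Let $h\ge h_*$, $0<\delta\le1$ and $\bar h=h+J$. Then
> $$P_\mu\big(J;[h,h+\delta)\big)\sim\frac{d_\mu}{D}\,\frac{e^{4\pi\sqrt{A\bar h}}}{\sqrt{2\bar h}}\int_h^{h+\delta}\rho_0(t)\,dt\tag{1.5}$$
> in each of the following limits:
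>
> (a) $J\to\infty$ with $h$ bounded and $\delta$ fixed;
>
> (b) any limit with $\delta\,(\bar h/h)^{1/4}\to\infty$, provided that the non-vacuum primaries of $\mathcal V_1$ have both weights at least some $g>0$.

**Relation to earlier work:** Band-limited test functions were brought to this subject in [4]. They give upper and lower bounds in finite windows, at fixed spin in [5] and for finite groups in [2]. These bounds differ by a constant factor. The two-variable Tauberian theorem of [6] restricts $\bar h/h$ when it counts all states. Result 1 is an asymptotic equality with no such restriction, for every fusion category.

At bounded twist, Pal, Qiao and van Rees [7] proved the large-spin formula for primaries in theories with a twist gap. The closest work to ours is Dey's extension to fusion categories [8]. It assumes a twist gap in every defect sector, keeps $h$ bounded, and allows windows down to $J^{-1/4+\epsilon}$. Result 3 needs no gap for fixed windows, needs a gap only in $\mathcal V_1$ for shrinking ones, and covers all $h=o(\bar h)$. The failure of the law described in Result 2 cannot occur under the assumptions of [8].

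Without symmetry, Hao and Yu [9] obtained the limiting twist measure in the presence of arbitrary currents. Sec. 4.1 is a vector-valued version of their argument, and what we add there is the dependence on $\mu$. The exclusion of twist-zero primaries in Sec. 2.3 has a counterpart in [8, App. A], where the group case is credited to Pal, and we do not claim it as new. Using the modular transformation twice to bound error terms follows [4, 7, 10]. Monotonicity as a Tauberian condition is classical [11]. For centralizers and their cosets in braided categories, see [12, 13].

We make no claim about windows shorter than one at fixed spin, or about the optimality of the exponent $1/4$ in Result 3.

**Organization of the paper:** Sec. 2 reviews the sectors $\mathcal V_\mu$ and derives two inequalities used throughout. Secs. 3, 4 and 5 derive Results 1, 2 and 3. Sec. 6 treats examples, including the one showing that Result 1 is sharp. Appendix A collects the Gaussian integrals and test functions.

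## 2 Review of the sectors and two inequalities

### 2.1 Assumptions

The modular matrix $S$ of $\mathcal Z(\mathcal C)$ is unitary and symmetric, and $S_{1\mu}=d_\mu/D$. Up to complex conjugation, $DS_{\mu\nu}$ is the quantum trace of the monodromy on $\mu\otimes\nu$. The monodromy is unitary, so

$$|S_{\mu\nu}|\le d_\mu S_{1\nu},\tag{2.1}$$

and $S_{\mu\nu}=d_\mu S_{1\nu}$ exactly when $\mu$ and $\nu$ braid trivially.

We assume the following properties of the CFT, and use no others.

1. Each $\mathcal V_\mu$ is a direct sum of unitary highest-weight representations of two Virasoro algebras, both with central charge $c>0$. The trace
$$\chi_\mu(z,w)=\operatorname{tr}_{\mathcal V_\mu}e^{-2\pi z(L_0-\kappa)-2\pi w(\bar L_0-\kappa)}$$
converges absolutely for $\operatorname{Re}z,\operatorname{Re}w>0$.
2. The spins in a given $\mathcal V_\mu$ differ by integers.
3. The traces are modular covariant:
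$$\chi_\mu(z,w)=\sum_\nu\overline{S_{\mu\nu}}\,\chi_\nu(1/z,1/w).\tag{2.2}$$
4. There is exactly one state with $h=\bar h=0$, and it lies in $\mathcal V_1$.

Physical tori have $w=\bar z$, and (2.2) extends to independent $z,w$ by holomorphy. Property 4 is the consequence of faithfulness derived in [3, App. A].

Below, $K$ and the implied constants depend only on the theory and on parameters declared fixed.

### 2.2 Domination and growth

For real $y,\bar y>0$ all the traces are nonnegative. Applying (2.2), then (2.1), then (2.2) with $\mu=1$ gives

$$\chi_\mu(y,\bar y)\le d_\mu\sum_\nu S_{1\nu}\,\chi_\nu(1/y,1/\bar y)=d_\mu\,\chi_1(y,\bar y).\tag{2.3}$$

Thus the neutral sector dominates all the others at every pair of temperatures.

Next put $G(y)=\max(y,1/y)$. We claim that

$$\chi_\mu(y,\bar y)\le K\,e^{2\pi\kappa[G(y)+G(\bar y)]}.\tag{2.4}$$

By (2.3) it suffices to treat $\mu=1$. Equations (2.2) and (2.3) give $\chi_1(y,\bar y)\le D\chi_1(1/y,1/\bar y)$, so we may assume $y\ge1$. Since $L_0\ge0$, we have $\chi_1(y,\bar y)\le e^{2\pi\kappa y}\chi_1(1,\bar y)$. The same two steps in the second variable give $\chi_1(1,\bar y)\le De^{2\pi\kappa G(\bar y)}\chi_1(1,1)$, which proves (2.4).

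### 2.3 Theories without neutral currents

For $c>1$, an irreducible Virasoro module of positive weight is a Verma module, and the only null vector to be removed in the vacuum module is $L_{-1}|0\rangle$ [14].

Suppose there are no neutral currents. Letting $\bar y\to\infty$ in (2.3) gives $f_\nu\le d_\nu f_1$, where $f_1$ is the Virasoro vacuum character. If $\mathcal V_\nu$ with $\nu\ne1$ contained a holomorphic state, it would contain a holomorphic primary of some weight $h_0>0$. Canceling the descendants on both sides, we would get

$$e^{-2\pi yh_0}\le d_\nu(1-e^{-2\pi y}),$$

which is false for small $y$. The same argument applies with left and right exchanged. Therefore every non-vacuum primary, in every sector, has $h>0$ and $\bar h>0$. In particular $B=\{1\}$.

## 3 Extension to individual spins at large twist

### 3.1 Smeared counts

Say that a function $\phi$ has *band* $\Lambda$ if $\phi(t)=\int\hat\phi(u)e^{-2\pi iut}du$, with $\hat\phi$ Lipschitz and supported in $|u|\le\Lambda/4$. Put

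$$\|\phi\|_0=\sup|\hat\phi|,\qquad \|\phi\|_1=\|\phi\|_0+\operatorname{Lip}(\hat\phi).$$

In this section $\Lambda=1$.

Given $h$ and $J\geq0$, set $\bar h=h+J$ and

$$\epsilon=\sqrt{\kappa/h},\qquad\bar\epsilon=\sqrt{\kappa/\bar h}\le\epsilon,\qquad b=2\pi(\epsilon+\bar\epsilon).$$

We take $h$ large enough that $\epsilon\le1/2$. Define the finite positive measure

$$\sigma=\frac1{\rho(h)\rho(\bar h)}\sum e^{-b(h'-h)}\,\delta_{h'-h},\tag{3.1}$$

where the sum is over the states of $\mathcal V_\mu$ of spin $J$, and $h'$ is their left weight. We first show that, uniformly in $J$,

$$\Big|\int\phi\,d\sigma\Big|\le K\|\phi\|_0,\qquad\int\phi\,d\sigma=S_{\mu1}\hat\phi(0)+O(\epsilon\|\phi\|_1).\tag{3.2}$$

With $z=\epsilon+ix$ and $w=\bar\epsilon+iv$, we have the exact formula

$$\int\phi\,d\sigma=\int_{-1/2}^{1/2}dv\int dx\;\hat\phi(x+v)\,\frac{\chi_\mu(z,w)\,e^{2\pi z(h-\kappa)+2\pi w(\bar h-\kappa)}}{\rho(h)\rho(\bar h)}.\tag{3.3}$$

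Indeed, put $u=x+v$. A state of spin $J'$ carries the phase $e^{-2\pi i[u(h'-h)+v(J'-J)]}$, so the integral over $v$ selects $J'=J$. Only $|x|\le3/4$ contributes.

We use the kernel $E_\epsilon$ and the constant $\gamma$ of Appendix A with $\alpha=\kappa$, so that $\rho(h)=\gamma e^{4\pi\kappa/\epsilon}$. By (2.2) and (2.4), the fraction in (3.3) has modulus at most $KQ_\epsilon(x)Q_{\bar\epsilon}(v)$, where

$$Q_\epsilon(x)=\gamma^{-1}\exp\Big(2\pi\kappa\Big[G\Big(\frac{\epsilon}{\epsilon^2+x^2}\Big)-\frac1\epsilon\Big]\Big).$$

For $|x|\le\epsilon$, the argument of $G$ is at least $1$, and $Q_\epsilon=|E_\epsilon|$. For $\epsilon\le|x|\le3/4$, the value of $G$ is at most $\frac12+\frac9{16\epsilon}$. Hence

$$\int_{|x|\le3/4}Q_\epsilon\,dx=O(1),\qquad\int_{\epsilon\le|x|\le3/4}Q_\epsilon\,dx=O(e^{-\kappa/\epsilon}).\tag{3.4}$$

This proves the first half of (3.2). Since $\bar\epsilon\le\epsilon$, it also shows that the complement of the rectangle $|x|\le\epsilon$, $|v|\le\bar\epsilon$ contributes $O(e^{-\kappa/\epsilon}\|\phi\|_0)$. The two variables have been estimated separately, which is why no condition on $\bar h/h$ arises.

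Inside the rectangle, (2.2) turns the fraction into

$$E_\epsilon(x)E_{\bar\epsilon}(v)\,e^{-2\pi\kappa(z+w)}\sum_\nu\overline{S_{\mu\nu}}\operatorname{tr}_{\mathcal V_\nu}e^{-2\pi(L_0/z+\bar L_0/w)} .$$

Here $\operatorname{Re}(1/z)$ and $\operatorname{Re}(1/w)$ are both at least $1/(2\epsilon)$. Let $\Delta_0>0$ be the smallest nonzero scaling dimension in any sector. By property 4, the sum over $\nu$ equals $S_{\mu1}+O(e^{-\pi\Delta_0/\epsilon})$. Also,

$$\hat\phi(x+v)e^{-2\pi\kappa(z+w)}=\hat\phi(0)+O(\epsilon\|\phi\|_1).$$

The second half of (3.2) now follows from (A.3).

### 3.2 Removing the smearing

Let $\phi_*$ and $\psi$ be the two functions of Appendix A. Translating $\phi_*$ does not change $\|\phi_*\|_0$, so (3.2) shows that every atom of $\sigma$ has mass $O(1)$.

Let $\sigma^+$ be the translate of $\sigma$ with $\sigma^+(\{t\})=\sigma(\{t+1\})$. The identity

$$\|L_{-1}\xi\|^2=\|L_1\xi\|^2+2h'\|\xi\|^2$$

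and its right-moving counterpart show that $L_{-1}\bar L_{-1}$ is injective on states with both weights positive. This operator preserves the sector and the spin, and raises $h'$ by one. Hence $e^b\sigma^+\ge\sigma$, except possibly at $t=-h$, which corresponds to $h'=0$. If $\sigma_{\rm at}$ denotes the atom of $\sigma$ at that point, then

$$\tau:=e^b\sigma^+-\sigma+\sigma_{\rm at}\ \ge\ 0 .$$

Apply (3.2) to $\phi_*(t)$ and to $\phi_*(t-1)$. The main terms agree, $b=O(\epsilon)$, and $\phi_*(-h)=O(h^{-2})$. Therefore $\int\phi_*\,d\tau=O(\epsilon)$. Since $|\sigma^+-\sigma|\le\tau+\sigma_{\rm at}+(e^b-1)\sigma^+$, we obtain a bound on the total variation:

$$\int\frac{d|\sigma^+-\sigma|(t)}{1+t^2}=O(\epsilon).\tag{3.5}$$

Now let $r=\mathbf 1_{[0,1)}-\psi$. Poisson summation gives $\sum_{n\in\mathbb Z}r(t+n)=0$ for every $t$. Thus

$$F(t):=\sum_{n\ge0}r(t-n)=-\sum_{n\ge1}r(t+n)$$

is $O((1+t^2)^{-1})$ in both directions, and $r(t)=F(t)-F(t-1)$. By (3.5),

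$$\sigma\big([0,1)\big)-\int\psi\,d\sigma=\int F\,d(\sigma-\sigma^+)=O(\epsilon).$$

Equation (3.2) then gives $\sigma([0,1))=S_{\mu1}+O(\epsilon)$. On $[0,1)$ the weight $e^{-bt}$ in (3.1) is $1+O(\epsilon)$. This proves (1.2).

## 4 Extension to bounded twist

### 4.1 The limiting measures

Fix $y>0$. Put $\bar\epsilon=\sqrt{\kappa/J}$, $w=\bar\epsilon+iv$ and $z=y-w$. For large $J$, projection onto spin $J$ gives

$$\frac1{\rho(J)}\sum_{\text{spin }J}e^{-2\pi y(h-\kappa)}=\frac1{\rho(J)}\int_{-1/2}^{1/2}dv\;\chi_\mu(z,w)\,e^{2\pi wJ}.\tag{4.1}$$

The variable $z$ stays in a compact subset of the right half-plane. By (2.2) and (2.4), the normalized integrand is $O(Q_{\bar\epsilon}(v))$. By (3.4), the range $|v|\ge\bar\epsilon$ is therefore negligible.

For $|v|\le\bar\epsilon$, the normalized integrand equals

$$E_{\bar\epsilon}(v)\sum_\nu\overline{S_{\mu\nu}}\operatorname{tr}_{\mathcal V_\nu}e^{-2\pi(L_0-\kappa)/z-2\pi\bar L_0/w}.$$

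The holomorphic states contribute $f_\nu(1/z)$ to the trace, and this tends to $f_\nu(1/y)$ uniformly in $v$. The other states contribute at most $K\sum_{\bar h>0}e^{-\pi h/y-\pi\bar h/\bar\epsilon}$, which tends to zero by dominated convergence.

By (A.3), the left side of (4.1) tends to the right side of (1.3) for every $y>0$. If the Laplace transforms of positive measures on $[0,\infty)$ converge for all $y>0$, then the limit is the Laplace transform of a positive measure, and the distribution functions converge at its continuity points [15, Sec. XIII.1, Thm. 2a]. This gives the first assertion of Result 2.

### 4.2 Which sectors obey the dimension law

Since $Y_\mu$ is real, (1.3) gives

$$d_\mu Y_1(y)-Y_\mu(y)=\sum_{\nu\in B}\big(d_\mu S_{1\nu}-\operatorname{Re}S_{\mu\nu}\big)f_\nu(1/y).\tag{4.2}$$

By (2.1), every term is nonnegative, and a term vanishes exactly when $\mu$ and $\nu$ braid trivially. Thus $m_\mu=d_\mu m_1$ if $\mu\in B'$, and $Y_\mu(y)<d_\mu Y_1(y)$ for all $y$ otherwise.

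The integral $\int_{\mathbb R}m_\mu([t,t+1))e^{-2\pi yt}dt$ equals $Y_\mu(y)$ times a positive factor independent of $\mu$. So for $\mu\notin B'$, we have $m_\mu([t,t+1))<d_\mu m_1([t,t+1))$ for a set of $t$ of positive measure. We can choose $t$ so that neither endpoint is an atom.

Next let $\lambda\subset\mu\otimes\beta$ with $\beta\in B'$, and let $\nu\in B$. A loop of $\nu$ around the line $\mu$ acts as the scalar $S_{\mu\nu}/S_{1\mu}$. The loop passes freely through $\beta$, so it acts on $\mu\otimes\beta$ as the same scalar. Restricting to the summand $\lambda$ gives $S_{\lambda\nu}/d_\lambda=S_{\mu\nu}/d_\mu$. Inserting this into (1.3) completes the proof of (a).

For (b), put $n_\mu=\langle\mu,1\rangle$. The generalized Verlinde formula of [3, App. C], with both boundary lines trivial, states that $\sum_\nu S_{\mu\nu}n_\nu=n_\mu$. Its $\mu=1$ component is $\sum_\nu n_\nu d_\nu=D$. We also have $d_\nu=\sum_a\langle\nu,a\rangle d_a$. Combining these facts with (1.3), we find the sum rule

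$$\sum_\mu n_\mu\big[d_\mu Y_1(y)-Y_\mu(y)\big]=\sum_\nu(d_\nu-n_\nu)f_\nu(1/y)=\sum_{a\ne1}d_a\sum_\nu\langle\nu,a\rangle f_\nu(1/y).\tag{4.3}$$

Every term on the left is nonnegative by (4.2). The inner sum on the right is the trace over the holomorphic states of $\mathcal H_a$. So the left side vanishes term by term exactly when no $\mathcal H_a$ with $a\ne1$ has such a state.

Finally, $B'$ contains all anyons exactly when $B=\{1\}$, because only the identity braids trivially with every anyon. This proves (b).

### 4.3 A formula valid at all spins

Assume $c>1$ and no neutral currents. By Sec. 2.3, $Y_\mu(y)=S_{\mu1}f_1(1/y)$. We use the identities

$$\eta(i/z)=z^{1/2}\eta(iz),\qquad\int\rho_0(t)\,e^{-2\pi z(t-A)}dt=z^{-1/2}e^{2\pi A/z}\big(1-e^{-2\pi/z}\big).\tag{4.4}$$

The second is a Gaussian integral in $\sqrt{t-A}$. Together they give

$$dm_\mu=S_{\mu1}\sum_{n\geq 0}p(n)\rho_0(h-n)\,dh .$$

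This measure has no atoms, so the convergence in Sec. 4.1 is uniform over unit windows in a bounded range. Since $M$ is continuous and positive on $[A,\infty)$, and $\rho(h+J)/\rho(J)\to1$, this proves (1.4) for bounded $h$.

Letting $J\to\infty$ in (1.2) shows that $M(h)=\rho(h)(1+O(h^{-1/2}))$. So (1.2) implies (1.4) when $h\to\infty$. Every sequence with $h+J\to\infty$ has a subsequence of one of these two kinds, which proves (c).

## 5 Extension to primaries in narrow windows

In this section $c>1$ and there are no neutral currents. In case (b), a twist gap is known only for $\mathcal V_1$, so the other sectors need not be exponentially small in the dual channel. We will instead use (2.3) to bound them by the Virasoro vacuum, whose null vector provides enough decay.

### 5.1 Bounds on the primary partition functions

By Sec. 2.3,

$$\tilde\chi_\mu(z,w):=\eta(iz)\eta(iw)\chi_\mu(z,w)=e^{2\pi A(z+w)}\Big[\delta_{\mu1}(1-e^{-2\pi z})(1-e^{-2\pi w})+R_\mu(z,w)\Big],$$

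where $R_\mu=\sum e^{-2\pi(zh+w\bar h)}$ is summed over the non-vacuum primaries. These functions obey (2.2) with an extra factor $z^{-1/2}w^{-1/2}$ on the right.

Put $A'=9A/8$, and write $y,\bar y$ for the real parts of the two arguments. From (2.4) and $\eta(iy)\le G(y)^{1/2}e^{-2\pi G(y)/24}$ we get

$$e^{2\pi A(y+\bar y)}R_\mu(y,\bar y)\le Ke^{2\pi A'[G(y)+G(\bar y)]},\qquad|\tilde\chi_\mu(z,w)|\le Ke^{2\pi A'[G(y)+G(\bar y)]}.\tag{5.1}$$

In case (b), the gap gives $R_1(y,\bar y)\le e^{-2\pi g(\bar y-1)}R_1(y,1)$ for $\bar y\ge1$. For $\nu\ne1$, inequality (2.3) gives $R_\nu\le d_\nu(1-e^{-2\pi y}+R_1)$. Hence, for every $\nu$ and all $\bar y\ge1$,

$$R_\nu(y,\bar y)\le K\min(1,y)+Ke^{-2\pi g\bar y+2\pi A'G(y)}.\tag{5.2}$$

This replaces the twist gaps in the other sectors.

### 5.2 Smeared counts

We treat case (b) first. We now use Appendix A with $\alpha=A$, and set

$$\epsilon=\sqrt{A/h}\le1,\qquad\bar\epsilon=\sqrt{A/\bar h},\qquad b=2\pi(\epsilon+\bar\epsilon),\qquad\Lambda^2=\theta\,\epsilon/\bar\epsilon .$$

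Here $\theta>0$ is a constant with $2A'\theta\le\min(g/4,A/8)$. In the limit considered, $\bar\epsilon\to0$, $\Lambda\to\infty$ and $\delta\Lambda\to\infty$.

Define $\sigma$ by (3.1), summing over primaries and replacing $\rho$ by

$$\tilde\rho(h)=\frac{e^{4\pi\sqrt{Ah}}}{\sqrt{2h}}=\epsilon^{-1/2}\gamma\, e^{4\pi A/\epsilon}.$$

We compare it with the measure

$$d\sigma_{\rm vac}=S_{\mu1}\,\tilde\rho(h)^{-1}\rho_0(h+t)\,e^{-2\pi\epsilon t}dt .$$

The claim is that, for $\phi$ of band $\Lambda$,

$$\Big|\int\phi\,d\sigma\Big|+\Big|\int\phi\,d\sigma_{\rm vac}\Big|\le K\|\phi\|_0,\qquad\int\phi\,d\sigma=\int\phi\,d\sigma_{\rm vac}+o(1)\|\phi\|_1 .\tag{5.3}$$

The vacuum term of $\tilde\chi_1$ has only spins $0,\pm1$. So for $J\ge2$, formula (3.3) holds with $\chi,\rho,\kappa$ replaced by $\tilde\chi,\tilde\rho,A$. Only $|x|\le\Lambda$ contributes. There, $y:=\operatorname{Re}(1/z)$ satisfies

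$$G(y)\le2\Lambda^2/\epsilon=2\theta/\bar\epsilon.\tag{5.4}$$

Write also $\bar y=\operatorname{Re}(1/w)$.

**The range $\bar\epsilon\le|v|\le1/2$:** Here $G(\bar y)\le1/(2\bar\epsilon)$ once $\bar\epsilon\le1/2$. By (5.1) and (5.4), the dual-channel functions are at most $Ke^{2\pi(11A/16)/\bar\epsilon}$. The remaining factors are at most $e^{-2\pi A/\bar\epsilon}$ times a power of $1/\bar\epsilon$, and $\Lambda$ is also bounded by such a power. This range therefore contributes $o(1)\|\phi\|_0$.

**The range $|v|\le\bar\epsilon$:** Put $\Phi_\epsilon(x)=(\epsilon/z)^{1/2}E_\epsilon(x)$. The fraction in (3.3) equals

$$\Phi_\epsilon(x)\Phi_{\bar\epsilon}(v)e^{-2\pi A(z+w)}\Big[S_{\mu1}(1-e^{-2\pi/z})(1-e^{-2\pi/w})+\sum_\nu\overline{S_{\mu\nu}}R_\nu(1/z,1/w)\Big].\tag{5.5}$$

By (A.3), over this range $\int\Phi_{\bar\epsilon}\,dv=1+o(1)$ and $\int|\Phi_{\bar\epsilon}|\,dv=O(1)$.

Let $\omega(x)=\min(1,|z|^{-3/4})$. We have

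$$\int_{\mathbb R}|\Phi_\epsilon|\,\omega\,dx\le K\qquad\text{uniformly in }0<\epsilon\le1.\tag{5.6}$$

For $|x|\le\epsilon$ this follows from (A.3). For $|x|\ge\epsilon$, (A.2) bounds the integrand by $K|x|^{-1/2}\min(1,|x|^{-3/4})$, which is integrable.

Consider the first term of (5.5). By (4.4), the function

$$q(x)=S_{\mu1}\Phi_\epsilon(x)e^{-2\pi Az}(1-e^{-2\pi/z})$$

equals $\int e^{-2\pi ixt}d\sigma_{\rm vac}(t)$. It satisfies $|q|\le K|\Phi_\epsilon|\omega$. We also have

$$\hat\phi(x+v)e^{-2\pi Aw}(1-e^{-2\pi/w})=\hat\phi(x)+O(\bar\epsilon\|\phi\|_1).$$

So this term contributes $\int\phi\,d\sigma_{\rm vac}+o(1)\|\phi\|_1$. By (5.6), both this contribution and $\int\phi\,d\sigma_{\rm vac}$ are $O(\|\phi\|_0)$.

For the second term, use $|R_\nu(1/z,1/w)|\le R_\nu(y,\bar y)$ and $\bar y\ge1/(2\bar\epsilon)$. Fix $s\in(0,1)$ and split the $x$ integral in two.

- Where $y<s$, we have $y\le s^{1/4}\omega$, because $y\le1/|z|$. Then (5.2) and (5.4) give $R_\nu\le Ks^{1/4}\omega+Ke^{-\pi g/(2\bar\epsilon)}$.
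- Where $y\ge s$, we have $\omega\ge s^{3/4}$. Hence $R_\nu\le s^{-3/4}\omega\,R_\nu\big(s,1/(2\bar\epsilon)\big)$.

By (5.6), the second term contributes at most

$$K\|\phi\|_0\Big[s^{1/4}+\Lambda^{3/4}e^{-\pi g/(2\bar\epsilon)}+s^{-3/4}\sum_\nu R_\nu\Big(s,\frac1{2\bar\epsilon}\Big)\Big].$$

All non-vacuum primaries have positive right weight, so the last sum tends to zero by dominated convergence. Letting $\bar\epsilon\to0$ and then $s\to0$ proves (5.3).

### 5.3 Removing the smearing

Let $\xi(t)=e^{bt}\mathbf 1_{[0,\delta)}(t)$, so that

$$P_\mu\big(J;[h,h+\delta)\big)=\tilde\rho(h)\tilde\rho(\bar h)\int\xi\,d\sigma .$$

Let $\phi$ be the convolution of $\xi$ with $\Lambda\psi(\Lambda t)$. It has band $\Lambda$, and $\|\phi\|_1=O(\delta)$. Moreover,

$$\xi(t)-\phi(t)=\int k\big(\Lambda(t-t')\big)\,d\xi(t'),\qquad k(t)=\mathbf 1_{t\ge0}-\int_{-\infty}^t\psi .$$

We have $|k|\le K\phi_*$, and $\xi$ has total variation $O(1)$. Each function $\phi_*(\Lambda(t-t'))$ has band $\Lambda$, and its norm $\|\cdot\|_0$ is $O(1/\Lambda)$. By (5.3), the integral of $|\xi-\phi|$ against either $\sigma$ or $\sigma_{\rm vac}$ is $O(1/\Lambda)$. Therefore

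$$\int\xi\,d\sigma=\frac{S_{\mu1}}{\tilde\rho(h)}\int_0^\delta\rho_0(h+t)e^{2\pi\bar\epsilon t}dt+o(\delta)+O(1/\Lambda).\tag{5.7}$$

For $h\ge h_*$ and $0\le t\le1$, the ratio $\rho_0(h+t)/\tilde\rho(h)$ is bounded below by a positive constant. Since $\delta\Lambda\to\infty$, both errors are negligible. This proves case (b).

In case (a), take $\Lambda\ge1$ fixed. Since $h$ is bounded, $y$ then stays in a compact subset of $(0,\infty)$. The range $|v|\ge\bar\epsilon$ is negligible as before. For small enough $s$ the region $y<s$ is empty, so (5.2) is not needed. Thus (5.7) holds for large $J$, and the constant in $O(1/\Lambda)$, which comes from (5.6), is independent of $\Lambda$. Letting $J\to\infty$ and then $\Lambda\to\infty$ proves case (a).

## 6 Concrete cases

### 6.1 Finite group symmetry

For $\mathcal C=\mathrm{Vec}_G^\omega$, Result 1 says that the local operators in an irreducible representation $r$ make up a fraction $(\dim r)^2/|G|+O(h^{-1/2})$ of each unit window, at every spin.

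By Result 2(b), these fractions persist at bounded twist exactly when no sector twisted by a nontrivial group element has a holomorphic state. Charged local currents are allowed.

### 6.2 The Ising model

Take the $\mathbb Z_2$ symmetry of the Ising model, with anyons $1,e,m,f$. Write $I_0,I_{1/2},I_{1/16}$ for the three Virasoro characters. Then

$$\chi_1=I_0\bar I_0+I_{1/2}\bar I_{1/2},\qquad\chi_e=\chi_m=I_{1/16}\bar I_{1/16},\qquad\chi_f=I_0\bar I_{1/2}+I_{1/2}\bar I_0 .$$

All weights in $\mathcal V_e$ lie in $\frac1{16}+\mathbb Z$, so a window shorter than one can be empty. The count $N_e(0;[h,h+1))$ is constant for $n-\frac{15}{16}<h\le n+\frac1{16}$. Over this interval, $\rho(h)^2$ changes by a relative amount of order $n^{-1/2}$. So both the window and the error in Result 1 are optimal.

At bounded twist, $B=B'=\{1,f\}$, and (1.3) gives

$$Y_1=Y_f=\tfrac12(I_0+I_{1/2}),\qquad Y_e=Y_m=\tfrac1{\sqrt2}I_{1/16}.$$

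In the window $-\frac14\le h<\frac34$, the ratio of odd to even local operators therefore tends to $1/\sqrt2$ at large spin. The dimension law would predict $1$.

### 6.3 A supercurrent in a twisted sector

The failure can be complete over a range of twists. Suppose a $\mathbb Z_2$-symmetric theory has $c>3/2$ and $B=\{1,f\}$, and that its holomorphic states form exactly the $N=1$ super-Virasoro vacuum module. With $A_1=\kappa-\frac1{16}$,

$$(f_1\pm f_f)(y)=e^{2\pi A_1y}\,(1\mp e^{-\pi y})\,\frac{(I_0\pm I_{1/2})(y)}{\eta(iy)} .$$

Equation (1.3) then gives

$$Y_1=\frac{e^{2\pi A_1/y}(1-e^{-\pi/y})}{2\sqrt y}\cdot\frac{I_0+I_{1/2}}{\eta},\qquad Y_e=\frac{e^{2\pi A_1/y}(1+e^{-\pi/y})}{\sqrt{2y}}\cdot\frac{I_{1/16}}{\eta},$$

where the characters and $\eta$ are evaluated at modular parameter $iy$.

As in (4.4), each first factor is the Laplace transform of a positive density on $(0,\infty)$. The second factors are series with positive coefficients, beginning with $e^{2\pi y/16}$ and $1$ respectively. So $m_1$ begins at $h=\kappa-\frac1{16}$, whereas $m_e$ begins at $h=\kappa$. In any window between these values, the fraction of odd local operators tends to zero.

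### 6.4 Haagerup symmetry

For the Haagerup category $H_3$, the untwisted sector contains the anyons $1,\pi_1,\pi_2$ with multiplicities $1,1,2$ [3]. Their dimensions are $1$, $1+3\zeta$ and $2+3\zeta$, where $\zeta=(3+\sqrt{13})/2$. By Result 1, the local operators of each spin at large twist are distributed in the proportions

$$1:(1+3\zeta):2(2+3\zeta).$$

Every nontrivial anyon of $\mathcal Z(H_3)$ occurs in all three sectors twisted by non-invertible simple lines [3]. The two conditions in Result 2(b) therefore coincide. The proportions above survive at bounded twist exactly when these twisted sectors contain no holomorphic state. In contrast with Sec. 6.1, a single charged local current is enough to change them.

## A Gaussian integrals and test functions

Fix $\alpha>0$. For $0<\epsilon\le1$ and $z=\epsilon+ix$, put $\gamma=(\epsilon^3/2\alpha)^{1/2}$ and

$$E_\epsilon(x)=\gamma^{-1}\exp\Big[2\pi\alpha\Big(\frac1z+\frac z{\epsilon^2}-\frac2\epsilon\Big)\Big]=\gamma^{-1}\exp\Big(-\frac{2\pi\alpha x^2}{\epsilon^2z}\Big).\tag{A.1}$$

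Taking the real part of the exponent gives

$$|E_\epsilon|\le\gamma^{-1}e^{-\pi\alpha x^2/\epsilon^3}\quad(|x|\le\epsilon),\qquad|E_\epsilon|\le\gamma^{-1}e^{-\pi\alpha/\epsilon}\quad(|x|\ge\epsilon).\tag{A.2}$$

The integrals over $|x|\le\epsilon$ satisfy

$$\int|E_\epsilon|\,dx=O(1),\qquad\int|xE_\epsilon|\,dx=O(\epsilon^{3/2}),\qquad\int E_\epsilon\,dx=1+O(\epsilon).\tag{A.3}$$

The first two follow from (A.2). For the third, set $x=\epsilon^{3/2}t$. Taylor's theorem in $\sqrt\epsilon$ gives, for $|t|\le\epsilon^{-1/2}$,

$$\exp\Big(-\frac{2\pi\alpha t^2}{1+i\sqrt\epsilon\,t}\Big)=e^{-2\pi\alpha t^2}\big(1+2\pi i\alpha\sqrt\epsilon\,t^3\big)+O\big(\epsilon\,(t^4+t^6)e^{-\pi\alpha t^2}\big).$$

The odd term integrates to zero, and the Gaussian tail beyond this range is exponentially small.

We use two fixed functions of band $1$. The first is a Schwartz function $\psi$, with $\hat\psi$ smooth, supported in $[-\frac14,\frac14]$, and $\hat\psi(0)=1$. Poisson summation gives $\sum_{n\in\mathbb Z}\psi(t+n)=1$ for every $t$. The second is

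$$\phi_*(t)=\frac{\sin^2(\pi t/4)}{t^2}+\frac{\cos^2(\pi t/4)}{(t-2)^2}.$$

Each of its two terms is a translated Fejér kernel, whose Fourier transform is a phase times a triangle function supported in $[-\frac14,\frac14]$. The function $\phi_*$ is bounded above and below by positive multiples of $(1+t^2)^{-1}$.
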